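# A short proof of the hyperbolicity theorems of Dahmani–Li and Brinkmann

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahmani and Li proved that the mapping torus of an atoroidal automorphism of a free product, without twinned subgroups, is hyperbolic relative to the mapping tori of the factors. We give a short proof, which includes Brinkmann's theorem for free groups. From the theory of automorphisms it uses only the existence of an irreducible train track map. It uses no Nielsen paths, laminations or relative train tracks, and it quotes no combination theorem.

## 1. Introduction

Let $G=H_1*\dots*H_p*F_r$ be finitely generated, where $p,r\ge0$, each $H_i$ is nontrivial, and $F_r$ is free of rank $r$. The set $\mathcal G$ of all conjugates of the $H_i$ is a *free factor system*. A nontrivial element is *hyperbolic* if it lies in no member of $\mathcal G$. Let $\phi$ be an automorphism of $G$ with $\phi(\mathcal G)=\mathcal G$. We assume throughout:

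**(A)** *$\phi$ is atoroidal:* if $h$ is hyperbolic and $n\geq1$, then $\phi^n(h)$ is not conjugate to $h$.

**(T)** *$\phi$ has no twinned subgroups:* there are no distinct $H,K\in\mathcal G$, $n\ge1$ and $g\in G$ with $\phi^n(H)=gHg^{-1}$ and $\phi^n(K)=gKg^{-1}$.

**Theorem** (Dahmani–Li [DL, Theorem 2]). *The group $\Gamma=G\rtimes_\phi\langle t\rangle$, where $tgt^{-1}=\phi(g)$, is hyperbolic relative to the normalizers $N_\Gamma(H)$, $H\in\mathcal G$.*

If $\phi(H)=gHg^{-1}$, then $N_\Gamma(H)=\langle H,g^{-1}t\rangle$ is the mapping torus of $H$. The factors may be finite or have torsion. The fully irreducible theorem [DL, Theorem 1] is a special case. For $\mathcal G=\emptyset$ the conclusion is that $\Gamma$ is hyperbolic, which is Brinkmann's theorem [Br].

### Previous proofs

For free groups, the fully irreducible case is due to Bestvina, Feighn and Handel [BFH]. Brinkmann proved the general case with relative train tracks. Later proofs by Feighn–Handel [FH, Appendix] and Ghosh [Gh] use the theory of attracting laminations.

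For free products, the only proof I know is that of [DL]. In the fully irreducible case it analyses Nielsen paths, compares train tracks for $\phi$ and $\phi^{-1}$, and applies a combination theorem of Gautero–Weidmann or Mj–Reeves. The general case uses three further results:

- Dahmani's combination theorem, for the splittings $A*B$ and $A*\mathbb Z$;
- Osin's theorem on refining peripheral structures;
- Druţu's quasi-isometry invariance theorem, to return from a power of $\phi$ to $\phi$.

### What is new

The theorem is known, and the contribution is a proof that avoids all of the steps just listed. It has three ingredients.

1. **A closing argument replaces Nielsen paths.** If many consecutive illegal turns survive and stay close together, two of them differ by a hyperbolic element that does not grow. This contradicts a uniform form of (A).
2. **A single count replaces the comparison with $\phi^{-1}$ and the reduction to the irreducible case.** We induct on a length inequality. Summing the count over time proves that inequality for all free products, including $A*B$ and $A*\mathbb Z$.
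3. **A potential function replaces the combination theorems.** It turns the length inequality directly into a linear isoperimetric inequality for $\Gamma$ itself.

Several underlying ideas are older. Bounded cancellation is due to Cooper [C]. Counting illegal turns and following long legal segments comes from [BFH]. Lemma 2 is a uniform version of a lemma of [DL], and our stable turns play the role of their large angles. We also follow [DL] in passing to a maximal invariant free factor system. Section 4 is a corridor argument in the spirit of [BF], and deduces fineness as in [Bo]. Everything needed from these ideas is proved below.

### What is quoted

We use basic Bass–Serre theory and two classical results. The first is that a graph is hyperbolic if it is the 1-skeleton of a connected 2-complex with cells of bounded perimeter and a linear isoperimetric inequality [BrH, III.H.2.9].

The second is the free product version of the Bestvina–Handel theorem [BH], which is also the starting point of [DL]. It does not involve (A) or (T). Trees and representatives are defined in Section 2.

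**Train track theorem** ([FM, Theorem 8.24]; see [HM, §4.4] for this formulation). *Let $\mathcal A$ be maximal among the $\phi$-invariant free factor systems other than $\{G\}$. Then $\phi$ has a representative $\bar f$ on an $\mathcal A$-tree $S$ such that every iterate of $\bar f$ is injective on every edge. Moreover, for any edges $e,e'$, some $\bar f^n(e)$ contains a translate of $e'$.*

Here systems are ordered by $\mathcal A\preceq\mathcal A'$ if each member of $\mathcal A$ lies in a member of $\mathcal A'$.

## 2. Two lemmas on trees

A *$\mathcal G$-tree* is a simplicial $G$-tree $T$ with finitely many orbits of edges and trivial edge stabilizers, whose nontrivial vertex stabilizers are exactly the members of $\mathcal G$. Edges have length one. We write $\|h\|$ for translation length.

Vertices with nontrivial stabilizer are *marked*. They correspond bijectively to the members of $\mathcal G$. Unmarked vertices have finite valence. Call $T$ *standard* if all its vertices are marked or, when $\mathcal G=\emptyset$, if it is a Cayley tree. Standard trees exist.

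A *representative* of $\phi$ is a map $f:T\to T$ with $f(gx)=\phi(g)f(x)$ that sends vertices to vertices and each edge piecewise linearly along an edge path, possibly constant. To construct one, note that the images of marked vertices are forced, choose the images of the other vertices equivariantly, and extend linearly. A representative is Lipschitz and permutes the marked vertices. On a standard tree it permutes all vertices. The iterate $f^n$ represents $\phi^n$.

Fix $T$ and $f$. A *turn* at a vertex $v$ is an ordered pair of distinct edges at $v$. Call it *$M$-stable* if $v$ is marked and
$$f^nv\in[f^nx,f^ny]\qquad(0\le n\le M)$$
for every segment $[x,y]$ that takes the turn.

**Lemma 1.**

(a) *For each edge $e$, only finitely many edges have an image crossing $e$. Their union has diameter at most an integer $c$ independent of $e$.*

(b) *If $y\in[x,z]$, then $fy$ is within uniformly bounded distance of $[fx,fz]$.*

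(c) *For all $M$ and $R$, there are finitely many orbits of reduced edge paths of length at most $R$ that take no $M$-stable turn.*

*Proof.* (a) For an edge $e'$, the path $f(ge')$ crosses $e$ exactly when $f(e')$ crosses $\phi(g)^{-1}e$. Since edge stabilizers are trivial, this holds for finitely many $g$. There are finitely many orbits of edges and $\phi$ is onto, so both assertions follow.

(b) Suppose $fy\notin[fx,fz]$. On the arc from $fy$ to $[fx,fz]$, choose a non-vertex point $w$ within distance $1$ of $[fx,fz]$. It has preimages in both $[x,y]$ and $[y,z]$. By (a) they are within $c$ of each other, and hence of $y$. Thus $d(fy,w)\le c\operatorname{Lip}(f)$.

(c) Suppose $[x,y]$ takes a turn at a marked vertex $v$, and $fv\notin[fx,fy]$. Then $[fv,fx]$ and $[fv,fy]$ start along the same edge $e$. So each of $[v,x]$ and $[v,y]$ enters one of the finitely many edges whose image crosses $e$. Given $e$, there are at most two choices for $v$, and therefore finitely many for the turn. Such turns thus lie in finitely many orbits.

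Apply this to $f,\dots,f^M$, and add the finitely many orbits of turns at unmarked vertices. We find that only finitely many orbits of turns are not $M$-stable. Each edge belongs to finitely many such turns, since its stabilizer is trivial. This gives (c). ∎

The hypotheses (A) and (T) enter only through the next lemma.

**Lemma 2.** *For every $R$ there is $M$ such that:*

(a) *for any distinct marked vertices $u,v$, some $0\le n\le M$ satisfies $d(f^nu,f^nv)>R$;*

(b) *for any hyperbolic $h$, some $0\le n\le M$ satisfies $\|\phi^nh\|>R$.*

*Proof.* (a) We induct on the integer $R$, the case $R=0$ being trivial. Let $M$ work for $R-1$, and let $Q$ be the number of orbits of oriented paths in Lemma 1(c) for $M$ and $R$. Suppose that $d(f^nu,f^nv)\le R$ for all $0\le n\le Q+M$.

For $n\le Q$, the path $[f^nu,f^nv]$ has no $M$-stable turn. Indeed, let $w$ be the vertex of such a turn. For $0\le j\le M$, the vertex $f^jw$ lies strictly between $f^{n+j}u$ and $f^{n+j}v$, because $f$ permutes the marked vertices. The pair $f^nu,w$ then contradicts the choice of $M$.

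Two of these $Q+1$ paths are therefore translates of each other. The stabilizers of the endpoints of the earlier one are twinned, contrary to (T). So $Q+M$ works for $R$.

(b) Take $M$ from (a), and let $Q$ be the number of orbits of oriented paths in Lemma 1(c) for $M$ and $R+1$. Suppose that $\|\phi^nh\|\le R$ for all $0\le n\le Q+M$.

Let $g=\phi^nh$ with $n\le Q$, and suppose that its axis takes an $M$-stable turn at $w$. For $0\le j\le M$, the point $f^jw$ lies between its two translates by $\phi^j(g)^{\pm1}$, so it lies on the axis of $\phi^j(g)$. Hence $d(f^jw,f^j(gw))\le R$ for all these $j$, contrary to (a).

So the axis of $g$ has no $M$-stable turn. A path of $\|g\|+1$ edges along the oriented axis determines $g$, as the unique element taking its first edge to its last. Hence two of $h,\phi h,\dots,\phi^Qh$ are conjugate, contrary to (A). ∎

## 3. Flaring

Constants in $O(\cdot)$ may depend on the fixed groups, trees and maps, and on any indicated subscripts. They never depend on the points, elements or loops under consideration.

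Fix a vertex $o\in T$ and put $|g|=d(o,go)$. Say that $\phi$ *flares* if there is $\varepsilon>0$ such that
$$\varepsilon N|g|\le|\phi^{-N}g|+|\phi^Ng|+O_N(1)\qquad(N\ge1,\ g\in G).$$

Any two $\mathcal G$-trees admit equivariant Lipschitz maps in both directions, so flaring does not depend on $T$ or $o$. Also $|\phi^{\pm1}g|=O(|g|+1)$. Hence *if a positive power of $\phi$ flares, so does $\phi$*: round $N$ up to a multiple of the exponent.

Finally, $Go$ is coarsely dense and $d(f^n(go),f^n(g'o))=|\phi^n(g^{-1}g')|+O_n(1)$. So, for any representative $f$, flaring is equivalent to the inequality
$$\varepsilon N\,d(f^Nx,f^Ny)\le d(x,y)+d(f^{2N}x,f^{2N}y)+O_N(1)\tag{1}$$
for all $N\geq1$ and all vertices $x,y$.

**Proposition 3.** *The automorphism $\phi$ flares.*

The proof occupies the rest of this section.

### Setting up the induction

We induct on $\xi(G,\mathcal G)=2r+p$. If $G=1$ or $\mathcal G=\{G\}$, a point is a $\mathcal G$-tree and there is nothing to prove.

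Otherwise consider systems $\mathcal A\succeq\mathcal G$ other than $\{G\}$. Suppose $\mathcal A$ comes from $G=A_1*\dots*A_l*F_s$. By the Kurosh theorem, the members of $\mathcal G$ contained in $A_i$ form a free factor system $\mathcal G|A_i$ of $A_i$, and
$$\xi(G,\mathcal G)=2s+\sum_i\xi(A_i,\mathcal G|A_i).$$
Each term of the sum is at least $1$, with equality only if $A_i\in\mathcal G$. It follows that each term is less than $\xi(G,\mathcal G)$, and that enlarging a system strictly lowers $\xi$.

We can therefore choose $\mathcal A$ maximal among these systems subject to being invariant under a positive power of $\phi$. Powers inherit (A) and (T), so we may assume that $\phi$ preserves each conjugacy class in $\mathcal A$.

Take $\bar f:S\to S$ from the train track theorem. By its last assertion, after passing to a further power, one of the following holds.

- Every edge maps over at least two edges. Call a turn *legal* if no iterate of $\bar f$ folds it.
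- Every edge maps to one edge. Call no turn legal.

A segment is *legal* if all its turns are. In both cases $\bar f$ maps legal segments, without folding, to legal segments. It at least doubles the length of each legal edge path of length greater than one.

Blow up each marked vertex $v$ of $S$, equivariantly, to a standard $(\mathcal G|G_v)$-tree $Z_v$. For unmarked $v$ put $Z_v=\{v\}$. This gives a $\mathcal G$-tree $T$ and a map $\pi:T\to S$ collapsing the $Z_v$. The edges that are not collapsed are the *top edges*.

We define a representative $f$ on $T$. For one marked $v$ in each orbit, write $\bar fv=av$ with $a\in G$. Set $f|Z_v=af_v$, where $f_v$ represents the automorphism $\phi_v:g\mapsto a^{-1}\phi(g)a$ of $G_v$. For one unmarked $v$ in each orbit, send $v$ to a vertex of $Z_{\bar fv}$. Extend equivariantly, and linearly over top edges. After reparametrizing $\bar f$ on edges, allowing pauses at vertices, we have $\pi f=\bar f\pi$.

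Each $\phi_v$ inherits (A) and (T). By induction, **(1) holds for pairs of vertices in the same $Z_v$**. The constants are uniform, since there are finitely many orbits of $v$.

### Corners and excess

A *corner* of a segment $\sigma\subset T$ is an illegal turn of $\pi\sigma$. Let $\kappa(\sigma)$ be the number of corners. They cut $\pi\sigma$ into $\kappa(\sigma)+1$ legal *pieces*. The images of the pieces of $[x,y]$ are legal and cover $\pi[fx,fy]$, so
$$\kappa([fx,fy])\le\kappa([x,y]).\tag{2}$$

Write $a^+=\max(a,0)$. For a constant $b\geq1$, to be chosen in Step 1, define the *excess*
$$E(\sigma)=\sum_{\text{pieces }\beta}(|\beta|-b)^++\sum_v\bigl(|\sigma\cap Z_v|-b\bigr)^+ .$$
We have $E(\sigma)\le|\sigma|$. The function $a\mapsto(a-b)^+$ is superadditive on $[0,\infty)$, so non-overlapping subsegments of $\sigma$ have total excess at most $E(\sigma)$. Moreover $|\pi\sigma|\le b(\kappa(\sigma)+1)+E(\sigma)$, and $\sigma$ meets at most $|\pi\sigma|+1$ of the $Z_v$. Hence there is $B=B(b)$ with
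$$|\sigma|\le B\bigl(1+\kappa(\sigma)+E(\sigma)\bigr).\tag{3}$$

For vertices $x,y$ of $T$, put $\sigma_n=[f^nx,f^ny]$. Let $d_n$, $\kappa_n$ and $E_n$ be its length, number of corners and excess.

### Step 1. The excess flares

*There are $J$ and $b$ such that, for all $x,y$ and all $n\ge0$,*
$$3E_{n+J}\le E_n+E_{n+2J}.\tag{4}$$

It suffices to take $n=0$. We treat the two sums in $E$ separately.

Let $c$ be the constant of Lemma 1(a) for $\bar f$, and take $b\ge4c$. From each piece $\beta$ of $\sigma_0$ longer than $b$, remove $c$ edges at each end to obtain $\beta'$. By Lemma 1(a) and the legality of $\beta$, the path $\bar f(\pi\sigma_0)$ crosses each edge of $\bar f(\beta')$ exactly once. So the $\bar f(\beta')$ are non-overlapping legal subsegments of $\pi\sigma_1$. They satisfy
$$|\bar f(\beta')|-b\ge2(|\beta|-2c)-b\ge2(|\beta|-b).$$
Thus the first sum at least doubles with each iteration, and it satisfies (4) for any $J\ge2$.

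For the second sum, fix a marked vertex $v$ of $S$. Let $x_j,y_j$ be the projections of $f^jx,f^jy$ to $Z_{\bar f^jv}$, so that
$$\ell_j:=|\sigma_j\cap Z_{\bar f^jv}|=d(x_j,y_j).$$
Since $Z_v$ is standard, $x_j=f^jz$ for some vertex $z\in Z_v$. As $x_0\in[x,z]$, Lemma 1(b) puts $f^jx_0$ within $O_j(1)$ of $[f^jx,x_j]$. Its nearest point on that segment is $x_j$, because $f^jx_0\in Z_{\bar f^jv}$. The same holds for $y$, and therefore
$$\ell_j=d(f^jx_0,f^jy_0)+O_j(1).$$

Choose $J\ge2$ with $\varepsilon J\ge3$, where $\varepsilon$ comes from the induction hypothesis. For $b$ large enough, independently of $x,y,v$, we get $3\ell_J\le\ell_0+\ell_{2J}+b$. Subtracting $3b$ gives
$$3(\ell_J-b)^+\le(\ell_0-b)^++(\ell_{2J}-b)^+.$$
Sum over the marked vertices $v$, which $\bar f$ permutes. This proves (4).

Now fix $b$, and put $R=3B$.

### Step 2. The closing argument

A *$(k,M)$-grid* is a list of points $z_0,\dots,z_k\in T$ such that, for every $0\le n\le M$:

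- the points $f^nz_0,\dots,f^nz_k$ are interior to top edges and lie in this order along a segment;
- each *gap* $[f^nz_{i-1},f^nz_i]$ has exactly one corner and length at most $R$.

*There are $k$ and $M$ for which no $(k,M)$-grid exists.*

Let $M_0$ be given by Lemma 2 for $2R$. Let $Q$ be the number of orbits of oriented paths in Lemma 1(c) for $M_0$ and $R+2$. Put $k=2Q+2$, and let $M\ge M_0$ be given by Lemma 2 for $kR$. Suppose that there is a $(k,M)$-grid.

Let $\rho_i$ be the smallest edge path containing $[z_{i-1},z_i]$, with the same orientation. Two consecutive $\rho_i$ cannot both take an $M_0$-stable turn. Otherwise the vertices of these turns would be distinct marked vertices that stay within $2R$ of each other for $M_0$ iterations. So at least $Q+1$ of the $\rho_i$ take no such turn, and
$$\rho_j=h\rho_i\quad\text{for some }i<j\text{ and }h\in G.$$
The first edges of $\rho_i$ and $\rho_j$ are distinct and coherently oriented along a segment. Hence $h$ is hyperbolic.

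Let $\alpha,\beta$ be the two pieces of $\rho_i$, both oriented away from its corner. At time $n\le M$, the projection of the $i$-th gap joins a point of the legal path $\bar f^n\alpha$ to a point of the legal path $\bar f^n\beta$. The gap has a corner, and this can only be the turn where these two paths diverge.

Likewise, the corner of the $j$-th gap is the turn where $\bar f^n(h\alpha)=\phi^n(h)\bar f^n\alpha$ and $\bar f^n(h\beta)=\phi^n(h)\bar f^n\beta$ diverge. Thus $\phi^n(h)$ takes the corner of the $i$-th gap to that of the $j$-th.

The first edge of a corner lifts to a top edge, whose terminal vertex lies in the gap. So $\phi^n(h)$ takes a point of the $i$-th gap to a point of the $j$-th. Hence $\|\phi^nh\|\le kR$ for all $0\le n\le M$, contradicting Lemma 2(b).

### Step 3. Counting corners

*With these $k$ and $M$, for all $x,y$ and all $n\ge0$,*
$$\kappa_{n+M}\le k\Bigl(1+\kappa_n-\kappa_{n+M}+\sum_{j=0}^ME_{n+j}\Bigr).\tag{5}$$

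Assume $\kappa_{n+M}>0$. Over each piece of $\sigma_{n+M}$, choose a point interior to a top edge. Pull these points back successively to $\sigma_{n+M-1},\dots,\sigma_n$, each time taking the first preimage along the segment. This preserves their order. They remain interior to top edges, since $f$ preserves $\bigcup_vZ_v$.

We obtain $\kappa_{n+M}$ consecutive gaps, followed from time $n$ to time $n+M$. Each has one corner at the last time, and by (2) at least one at every time. Call a gap *bad* if at some time it has more than one corner or has length greater than $R$.

By (2), a gap that ever has more than one corner does so at time $n$. There are at most $\kappa_n-\kappa_{n+M}$ such gaps. By (3), every other bad gap has excess greater than $1$ at some time, so there are at most $\sum_{j=0}^ME_{n+j}$ of them. By Step 2, any $k$ consecutive gaps include a bad one. This proves (5).

### Step 4. Summing over time

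Both $E_n$ and $\kappa_n$ lie between $0$ and $d_n$, and $d_{n+1}\le\operatorname{Lip}(f)\,d_n$. So shifting the index in $\sum_{n=0}^mE_n$ or $\sum_{n=0}^m\kappa_n$ forward by a fixed amount changes the sum by $O(d_0+d_m)$. Summing first (4) and then (5) over $0\le n\le m$ therefore gives
$$\sum_{n=0}^mE_n=O(d_0+d_m),\qquad\sum_{n=0}^m\kappa_n=O(d_0+d_m+m+1).$$
By (3), there is $C$, independent of $x,y,m$, such that
$$\sum_{n=0}^md_n\le C(d_0+d_m+m+1).\tag{6}$$

For $1\le j\le N$, apply (6) to $f^{N-j}x,f^{N-j}y$ with $m=2j$. Keeping only the middle term on the left gives $d_N\le C(d_{N-j}+d_{N+j})+O_N(1)$. Sum over $j$ and use (6) again:
$$Nd_N\le C\sum_{n=0}^{2N}d_n+O_N(1)\le C^2(d_0+d_{2N})+O_N(1).$$
This is (1), and Proposition 3 is proved. ∎

## 4. From flaring to relative hyperbolicity

We return to the original $\phi$. Let $T$ now be a standard $\mathcal G$-tree, with vertex set $V$ and a representative $f$. Letting $t$ act as $f$ extends the action of $G$ on $V$ to $\Gamma$.

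For $n\in\mathbb Z$, let $T_n$ be the tree on $V$ with metric $d_n(x,y)=d(t^nx,t^ny)$, and write $[x,y]_n$ for its geodesics. Every $t^j$, $j\in\mathbb Z$, extends to a representative of $\phi^j$. Thus, uniformly in $n$, we have $d_{n+j}=O_j(d_n)$, and Lemma 1(b) gives
$$d_{n+j}(x,z)=d_{n+j}(x,y)+d_{n+j}(y,z)+O_j(1)\quad\text{if }y\in[x,z]_n.\tag{7}$$

**Lemma 4 (a potential).** *There are symmetric functions $q_n:V\times V\to\mathbb R$ such that, uniformly in $n\in\mathbb Z$:*

(a) *$q_{n+1}-q_n\ge d_n$;*

(b) *$|q_n|=O(d_n)$;*

(c) *$q_n(x,z)=q_n(x,y)+q_n(y,z)+O(1)$ if $y\in[x,z]_n$.*

*Proof.* By (1), there are $N$ and $b>0$ with $3d_n\le d_{n-N}+d_{n+N}+b$. Hence $u_n=(d_n-b)^+$ satisfies $3u_n\le u_{n-N}+u_{n+N}$.

By Lemma 2, there is $M$ such that, for all $x\ne y$ and all $n$, some $0\le j\le M$ has $d_{n+j}(x,y)>2b$. If $\mathcal G\ne\emptyset$, this is part (a) of that lemma. In a Cayley tree it follows from part (b), applied to the element taking $t^nx$ to $t^ny$. For this $j$ we have $u_{n+j}(x,y)\ge d_{n+j}(x,y)/2$. So there is a constant $\delta>0$ with
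$$U_n:=u_n+\dots+u_{n+M}\ge\delta d_n.$$

Put $q_n=\delta^{-1}\sum_{j=0}^{N-1}(U_{n+j}-U_{n+j-N})$. Then
$$q_{n+1}-q_n=\delta^{-1}(U_{n+N}-2U_n+U_{n-N})\ge\delta^{-1}U_n\ge d_n.$$
Finally, $q_n$ is a fixed finite linear combination of the $u_{n+j}$. So (b) follows from $0\le u_{n+j}\le d_{n+j}$, and (c) follows from (7) and $|u_{n+j}-d_{n+j}|\le b$. ∎

Build a 2-complex $X$ with vertex set $V\times\mathbb Z$. At level $n$ put a copy of $T_n$, whose edges are called *horizontal*. Join $(x,n)$ to $(x,n+1)$ by a *vertical* edge. For each edge $xy$ of $T_n$, attach a 2-cell along that edge, the two vertical edges above its ends, and $[x,y]_{n+1}$.

The *area* of an edge loop is the least number of 2-cells needed to contract it. A loop contained in one level has area zero. Consequently the rectangle formed by $[x,y]_n$, $[x,y]_{n+1}$ and two vertical edges has area at most $d_n(x,y)$.

**Proposition 5.** *An edge loop in $X$ with $L$ horizontal edges has area $O(L)$.*

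*Proof.* We may assume that the loop is nontrivial and cyclically reduced. Draw it as the boundary of a disc.

A *pairing* is a family of disjoint chords matching up the midpoints of all the vertical edges, each chord joining an ascending and a descending edge between the same two levels. Pairings exist: repeatedly match an ascending edge with a descending edge that comes next among the unmatched vertical edges.

If a chord $\gamma$ joins the vertical edges above $(x,n)$ and $(y,n)$, give it weight $d_n(x,y)$, and write $q_j(\gamma)=q_j(x,y)$. Choose a pairing of least total weight $W$.

The chords cut the disc into regions. All vertices of the loop on the boundary of a region $D$ have the same level $n$. The *sides* of $D$ are its horizontal edges and its chords. Let $\nu(D)$ be their number. A chord of $D$ is a *ceiling* if it lies between levels $n$ and $n+1$, and a *floor* if it lies between levels $n-1$ and $n$. Replacing its chords by $T_n$-geodesics turns the boundary of $D$ into a closed path in $T_n$.

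Fill each chord by its rectangle. The remaining closed paths lie in trees, so the area of the loop is at most $W$. Each chord is a ceiling of one region and a floor of another. Hence Lemma 4(a) gives
$$W\le\sum_D\Delta(D),\qquad\Delta(D)=\sum_{\text{floors }\gamma}q_n(\gamma)-\sum_{\text{ceilings }\gamma}q_n(\gamma),$$
where $n$ is the level of $D$.

*Claim: $\Delta(D)=O(\nu(D))$.*

Free reduction of the closed path in $T_n$ matches its edges in inverse pairs, without crossings. No side is matched with itself, since sides are geodesics. It follows that the edges matched between two given sides form a single segment in each. The simple graph recording which sides are matched is planar, so it has at most $3\nu(D)$ edges. The sides are thus cut into at most $6\nu(D)$ segments, matched in pairs.

By Lemma 4(c), we may compute $\Delta(D)$ segment by segment, with error $O(\nu(D))$. The contributions of a floor segment and a matching ceiling segment cancel. By Lemma 4(b), it remains to bound the lengths of all other segments. A segment matched with a horizontal edge has length one.

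Suppose that two floors, or two ceilings, share a matched segment $[u,v]_n$. Traverse them as $[x,y]_n$ and $[z,w]_n$ around $D$. Then the points occur in the orders $x,u,v,y$ and $z,v,u,w$. Replacing these two chords by chords from $y$ to $z$ and from $w$ to $x$, drawn inside $D$, gives another pairing. Put $j=n$ for ceilings and $j=n-1$ for floors. By (7) and the triangle inequality,
$$d_j(x,y)+d_j(z,w)\ge d_j(y,z)+d_j(w,x)+2d_j(u,v)-O(1).$$
Minimality of $W$ forces $d_j(u,v)=O(1)$, and hence $d_n(u,v)=O(1)$. This proves the claim.

If there are $m$ chords, there are $m+1$ regions with $L+2m$ sides in total. So
$$\sum_D(\nu(D)-2)=L-2.$$
Since the loop is cyclically reduced, every region has at least two sides. The regions with at least three sides therefore have at most $3L$ sides in total. At most $L$ of the two-sided regions contain a horizontal edge. Every other two-sided region has one floor and one ceiling, with the same endpoints in $V$, and so has $\Delta(D)=0$. The claim now gives $W=O(L)$. ∎

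### Proof of the theorem

The group $\Gamma$ acts on $X$ by $g(x,n)=(gx,n)$ for $g\in G$, and $t(x,n)=(tx,n-1)$. It acts freely on horizontal edges, with finitely many orbits. In particular, the 2-cells have bounded perimeter.

If $\mathcal G=\emptyset$, the action on $X$ is free and cocompact. Proposition 5 then shows that $\Gamma$ is hyperbolic.

Otherwise we check Bowditch's definition of relative hyperbolicity [Bo]. It asks for an action on a connected, fine, hyperbolic graph, with finitely many orbits of edges and finite edge stabilizers, whose infinite vertex stabilizers are the peripheral subgroups. *Fine* means that each edge lies in finitely many embedded circuits of any given length.

Collapse each vertical line of $X$ to a point, and let $K$ be the 1-skeleton of the resulting complex. It is connected, with vertex set $V$. A loop of length $L$ in $K$ lifts, by inserting vertical paths, to a loop in $X$ with $L$ horizontal edges. By Proposition 5 it has area $O(L)$. Hence $K$ is hyperbolic.

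An embedded circuit of length $L$ through an edge $e$ is therefore the mod 2 boundary of a set of $O(L)$ cells. A smallest such set is connected through shared edges, because an embedded circuit contains no nonzero mod 2 cycle other than itself. The set includes a cell containing $e$. By Lemma 1(a), each edge lies in finitely many cells, so there are finitely many such sets. Hence $K$ is fine. In particular, only finitely many edges join any two vertices, and we may identify them to obtain a simplicial graph with finite edge stabilizers.

Finally, the stabilizer in $\Gamma$ of the vertex fixed by $H\in\mathcal G$ is $N_\Gamma(H)$. This is an extension of the free factor $H$ by $\mathbb Z$, so it is infinite and finitely generated. Thus $\Gamma$ is hyperbolic relative to these subgroups. ∎
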